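# An avalanche is a walk in a polyomino: a short proof of the Dukes–Le Borgne theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukes and Le Borgne proved that a stable sandpile configuration on $K_{m,n}$ is recurrent exactly when its diagram is a parallelogram polyomino, and that its canonical toppling then follows the bounce path. We prove both statements in about a page, directly from the definitions. The idea is that the numbers of vertices still to topple on the two sides of the graph are the coordinates of a cell of the diagram. The proof quotes no result. In particular, Dhar's burning criterion for $K_{m,n}$ is a consequence rather than an ingredient.

## 1. The theorem

The definitions are those of [1]. Fix $m,n\ge 1$.

**Sandpiles.** One side of $K_{m,n}$ consists of a sink and $m-1$ *top* vertices, of degree $n$. The other side consists of $n$ *bottom* vertices, of degree $m$. From now on, "vertex" means non-sink vertex.

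A *configuration* $u$ puts $u(v)\ge 0$ grains on each vertex $v$. A vertex is *unstable* if $u(v)\ge\deg v$. It may then *topple*, sending one grain to each neighbour. Grains sent to the sink disappear. A configuration is *stable* if no vertex is unstable.

An *avalanche* is a finite sequence of topplings, and $w\to u$ means that some avalanche takes $w$ to $u$. A stable configuration $u$ is *recurrent* if $w\to u$ for some $w$ in which every vertex is unstable.

Let $\beta$ have one grain on each bottom vertex and none elsewhere. The *canonical toppling* of a stable $u$ starts from $u+\beta$ and proceeds in rounds. It topples all unstable bottom vertices, then all unstable top vertices, and so on alternately until the configuration is stable. The sequence $\mathsf{canontop}(u)$ lists the number of vertices toppled in each round.

**Polyominoes.** The *cell* $(x,y)$ is the square $[x,x+1]\times[y,y+1]$. We identify it with its south-west corner. A *lattice path* goes from $(0,0)$ to $(m,n)$ by unit north and east steps. A *parallelogram polyomino* $P\in\mathsf{Para}_{m,n}$ is the set of cells between an upper and a lower lattice path that meet only at their endpoints.

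The *bounce path* of $P$ starts at $(m-1,n)$. It goes south until it meets the lower path, then west until it meets the upper path, and so on until it reaches $(0,0)$. The sequence $\mathsf{bounce}(P)$ lists the lengths of these moves.

**The diagram.** Let $u$ be stable, with top values $a_1\le\dots\le a_{m-1}$ and bottom values $b_1\le\dots\le b_n$. Put $a_m=n-1$. Define two lattice paths:

- $U$ has its east steps at ordinates $1+a_1,\dots,1+a_m$;
- $L$ has its north steps at abscissae $1+b_1,\dots,1+b_n$.

The *diagram* of $u$ is the intersection of the Young diagram below $U$ with the Young diagram to the left of $L$:

$$f(u)=\{(x,y):\ 0\le x<m,\ \ 0\le y<n,\ \ y\le a_{x+1},\ \ x\le b_{y+1}\}.$$

**Theorem** (Dukes–Le Borgne [1, Theorem 3.7]). *Let $u$ be a stable configuration.*

*(a) $u$ is recurrent if and only if $f(u)\in\mathsf{Para}_{m,n}$.*

*(b) If $u$ is recurrent, then $\mathsf{bounce}(f(u))=\mathsf{canontop}(u)$.*

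## 2. Earlier proofs, and what is new

**The original proof** [1] quotes Dhar's burning criterion [2]: a stable $u$ is recurrent if and only if $u+\beta\to u$, and every vertex then topples exactly once. The proof reduces to sorted configurations and encodes the rounds by two ordered set partitions subject to three families of inequalities. After a change of variables, it matches these inequalities with a characterisation of parallelogram polyominoes, which the appendix of the arXiv text states without proof. This is the only earlier proof of both parts that I know.

**Parking functions** give a second route to a form of (a), going back to the $(p,q)$-parking functions of Cori and Poulalhon [3]. Recurrent configurations are dual to graphical parking functions [4], and the maximal graphical parking functions correspond to certain acyclic orientations. Snider and Yan [6, §4] convert these orientations into lattice paths, for a family of graphs that includes $K_{m,n}$. For the criterion in terms of two non-crossing paths, see [5] and Woodruff's recent account [7, §2.2].

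**Other descriptions** are due to Aval, D'Adderio, Dukes and Le Borgne [8], who take the burning criterion as their definition and use periodic bi-infinite paths, and to Selig and Zhu [9], who use pairs of Ferrers diagrams.

**What is new** is the proof. It reads membership in $f(u)$ as a counting condition that holds at every moment of every avalanche ending at $u$. This simplifies the argument in three ways.

1. It needs no general theory. The burning criterion, forbidden subconfigurations, parking functions and acyclic orientations are not used. Even the abelian property is not used.
2. It follows just two integers through the avalanche. There are no set partitions or systems of inequalities, and the vertices are never reordered.
3. It needs no auxiliary characterisation of polyominoes. One two-by-two table gives both the return $u+\beta\to u$ and part (b).

A reader who grants the burning criterion, as [1] does, needs only Steps 1 and 2 below.

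Several ingredients are borrowed. Looking at the last toppling of each vertex and adding $\beta$ repeatedly are standard sandpile devices (see, for example, [10, §4]). An ordering of the vertices is read as a lattice path in [6]. The counting function $A$ below appears in [9].

## 3. The proof

Fix a stable configuration $u$, and put

$$A(y)=\#\{\text{top } v: u(v)<y\},\qquad B(x)=\#\{\text{bottom } v: u(v)<x\}.$$

Let $F$ be the set of integer points $(x,y)$ with $0\le x\le m-1$ and $0\le y\le n$ such that

$$A(y)\le x\quad\text{and}\quad B(x)\le y. \tag{$*$}$$

For $y<n$, these inequalities say that $y\le a_{x+1}$ and $x\le b_{y+1}$. For $y=n$, they hold exactly when $x=m-1$, because stability gives $A(n)=m-1$. Therefore

$$F=f(u)\cup\{(m-1,n)\}.$$

### Step 1. If $u$ is recurrent, then $f(u)\in\mathsf{Para}_{m,n}$.

Take an avalanche ending at $u$ in which every vertex topples. One exists because $u$ is stable and is reached from a configuration in which every vertex is unstable.

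At any moment, let $x$ and $y$ be the numbers of top and bottom vertices whose last toppling is still to come. Every other top vertex will receive at least $y$ more grains and lose none, so it ends with at least $y$ grains. Hence $A(y)\le x$. In the same way, $B(x)\le y$. So $(x,y)\in F$ at every moment.

As the avalanche runs, $(x,y)$ moves from $(m-1,n)$ to $(0,0)$ by unit south and west steps. It thus traces a chain of cells of $f(u)$ from $(m-1,n-1)$ to $(0,0)$.

This chain keeps $U$ and $L$ apart. Indeed, for $0<k<m+n$ it contains a cell $(x,y)$ with $x+y=k-1$. That cell is below $U$ and to the left of $L$. So after $k$ steps $U$ has abscissa at most $x$, while $L$ has abscissa at least $x+1$. Thus $U$ runs above $L$ and meets it only at the endpoints, and $f(u)$ is the parallelogram polyomino between them.

### Step 2. If $P=f(u)\in\mathsf{Para}_{m,n}$, then $u+\beta\to u$ and $\mathsf{canontop}(u)=\mathsf{bounce}(P)$.

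Run the canonical toppling, letting the rounds continue as empty rounds once the configuration is stable. Define the *position* $(x,y)$ to be the numbers of top and bottom vertices that have not yet toppled. It starts at $(m-1,n)$, and moves south in bottom rounds and west in top rounds.

As long as no vertex has toppled twice, each top vertex has received $n-y$ grains. Each bottom vertex has received $m-x$ grains, counting the one from $\beta$. So the current numbers of grains are:

| | not yet toppled | toppled |
|---|---|---|
| top vertex $v$ | $u(v)+n-y$ | $u(v)-y$ |
| bottom vertex $v$ | $u(v)+m-x$ | $u(v)-x$ |

The entries in the last column are at most $u(v)$, so no vertex can topple a second time, and the table holds throughout. These entries are also non-negative. So the top vertices with $u(v)<y$ and the bottom vertices with $u(v)<x$ are all untoppled. This gives $(*)$, so the position always lies in $F$.

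After a bottom round, the $y$ untoppled bottom vertices are stable. By the table they have $u(v)<x$, so $B(x)\ge y$. By $(*)$, no point of $F$ lies directly below $(x,y)$. The same argument applies to top rounds. Since $P$ has a cell in every column, we conclude:

> A bottom round moves the position to the lowest cell of $P$ in its column. A top round moves it to the leftmost cell of $P$ in its row.

These are the moves of the bounce path. Going south, one first meets the lower path at the south-west corner of the lowest cell of the column. Going west, one first meets the upper path at the south-west corner of the leftmost cell of the row.

A cell that is both lowest and leftmost has this corner on both paths, so it is $(0,0)$. Hence every round is non-empty until the position reaches $(0,0)$. There the table shows that the configuration is $u$, and the toppling stops. Thus $u+\beta\to u$, and the sizes of the rounds are the lengths of the bounce moves.

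### Step 3. If $u+\beta\to u$, then $u$ is recurrent.

Let $w(v)=u(v)+\deg v$, so that every vertex is unstable in $w$. Topple every vertex once. This leaves $u(v)+n$ grains on each top vertex and $u(v)+m-1$ on each bottom vertex. Now topple every top vertex once more. The result is $u+(2m-2)\beta$.

Extra grains never prevent a toppling, so $u+\beta\to u$ implies $u+k\beta\to u+(k-1)\beta$ for every $k\ge1$. Hence $w\to u$.

Steps 1, 2 and 3 prove (a). Steps 1 and 2 prove (b). $\qquad\blacksquare$

## 4. An example and two consequences

**Example.** Take $m=3$, $n=4$ and $u=(0,2;\,1,2,1,2)$, with the top values written first. Then
$$f(u)=\{(0,0),(1,0),(1,1),(1,2),(2,2),(2,3)\}.$$
The canonical toppling runs as follows.

| after round | configuration | position |
|---|---|---|
| start | $(0,2;\,2,3,2,3)$ | $(2,4)$ |
| 1 (bottom) | $(2,4;\,2,0,2,0)$ | $(2,2)$ |
| 2 (top) | $(2,0;\,3,1,3,1)$ | $(1,2)$ |
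| 3 (bottom) | $(4,2;\,0,1,0,1)$ | $(1,0)$ |
| 4 (top) | $(0,2;\,1,2,1,2)$ | $(0,0)$ |

The positions are the corners of the bounce path, and $\mathsf{canontop}(u)=\mathsf{bounce}(f(u))=(2,1,2,1)$.

**Corollary 1** (Dhar's criterion for $K_{m,n}$). *A stable $u$ is recurrent if and only if $u+\beta\to u$. In that case the canonical toppling topples every vertex exactly once.*

*Proof.* The three steps form a cycle of implications. The last assertion was shown in Step 2. $\square$

**Corollary 2** ([1]). *The map $f$ is a bijection from the recurrent configurations that are weakly increasing on each side onto $\mathsf{Para}_{m,n}$.*

*Proof.* For recurrent $u$, Step 1 shows that $U$ and $L$ are the boundary paths of $f(u)$. They determine the $a_i$ and $b_j$, so the map is injective.

Conversely, let $P\in\mathsf{Para}_{m,n}$. Its upper path begins with a north step and ends with an east step, and its lower path begins with an east step. So they are the paths $U$ and $L$ of a weakly increasing stable configuration $u$. Then $f(u)=P$, and $u$ is recurrent by (a). $\square$

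**Remark.** To encode an unsorted recurrent configuration, label each of the first $m-1$ east steps of $U$ and each north step of $L$ by the vertex it represents, as in [11]. Recording only the set of vertices in each round, as in Corollary 3.9 of the arXiv text of [1], is not enough. For $m=3$ and $n=2$, the recurrent configurations $(0,1;2,2)$ and $(1,0;2,2)$ have the same diagram and the same rounds. This does not affect the Theorem.
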